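\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\ddbar}{\sqrt{-1}\partial\bar{\partial}}

\begin{document}
\title[Hard Lefschetz theorems and nef divisors]{Hard Lefschetz theorems for the complement of a nef divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

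\begin{abstract}
Let $U$ be the complement of an effective nef divisor in a compact K\"ahler manifold $(X,\omega)$ of dimension $n$. We prove that $\omega^r$ maps $H^{n-r}(U)$ onto $H^{n+r}(U)$ for every $r\geq0$. This yields a hard Lefschetz theorem for logarithmic forms in all bidegrees, and splits the cohomology of a smooth nef divisor into a restricted part and a vanishing part. We also settle Watanabe's problem on the logarithmic hard Lefschetz theorem for a pseudo-effective line bundle and a nef boundary. The answer is negative, even for a smooth divisor in a threefold. For a smooth divisor it becomes positive when the multiplier ideal is compatible with restriction to the divisor.
\end{abstract}
\maketitle

\section{Introduction}
The hard Lefschetz theorem and the vanishing theorem of Andreotti-Frankel \cite{AF} both describe cohomology above the middle degree. On a compact K\"ahler manifold it is obtained from the lower degrees by multiplying with the K\"ahler class. On the complement of an ample divisor it is zero. We show that the two statements are the extreme cases of one theorem, whose only hypothesis on the boundary is numerical.

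\begin{thm}[=Theorem \ref{thm_main}]\label{thm_intro_main}
Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$ and $\Delta$ an effective nef $\bR$-divisor on $X$. Let $U=X\backslash{\rm Supp}\,\Delta$. Then
$$\omega^r:H^{n-r}(U,\bC)\to H^{n+r}(U,\bC)$$
is surjective for every $r\geq0$.
\end{thm}

The singularities of $\Delta$ are arbitrary. The theorem gives $b_{n+r}(U)\leq b_{n-r}(U)$, and $b_{j+2}(U)\leq b_j(U)$ for $j\geq n-1$. Nefness cannot be replaced by bigness, as $U=\bC^n\backslash\{0\}$ shows for $n\geq2$.

When $\Delta$ is semiample and $\omega$ is an ample class, $U$ is projective over an affine variety. The statement then follows from the decomposition theorem, the relative hard Lefschetz theorem and Artin's vanishing theorem \cite{BBD}; compare the weak hard Lefschetz theorem of Hausel and Rodriguez Villegas \cite{HRV}. A nef divisor need not define any morphism, and its complement may carry only constant holomorphic functions. The action of nef classes on the cohomology of $X$ itself has been studied by Cattani-Kaplan-Schmid \cite{CKS}, Kashiwara-Kawai \cite{KK} and Cattani \cite{Cat}, and recently in \cite{AHL,Hu,LZ}. To our knowledge the statement on $U$ is new even when $\Delta$ is smooth.

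\subsection{Consequences}
For a hyperplane section, the next result is a classical form of the hard Lefschetz theorem.

\begin{cor}\label{cor_smooth}
Let $i:D\to X$ be a smooth nef divisor in a compact K\"ahler manifold. Then
$$H^\ast(D)=i^\ast H^\ast(X)\oplus{\rm Ker}\big(i_\ast:H^\ast(D)\to H^{\ast+2}(X)\big).$$
In particular, a class $x\in H^\ast(X)$ vanishes on $D$ if and only if $x\cup[D]=0$.
\end{cor}

\begin{cor}\label{cor_bundle}
Let $Z$ be the zero set of a nonzero section of a nef vector bundle of rank $c$ on a connected compact K\"ahler manifold $(X,\omega)$ of dimension $n$. Then
$\omega^r:H^{n+c-1-r}(X\backslash Z)\to H^{n+c-1+r}(X\backslash Z)$
is surjective for every $r\geq0$.
\end{cor}

\begin{cor}[Logarithmic hard Lefschetz theorem]\label{cor_log}
Let $D=\sum D_i$ be a simple normal crossing divisor on a compact K\"ahler manifold $(X,\omega)$ of dimension $n$. Assume that $\sum a_iD_i$ is nef for some $a_i>0$. Let $L$ be a line bundle with $L\sim_\bQ\sum b_iD_i$, where $b_i\in\bQ\cap(0,1]$. Then
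$$\omega^{p+q-n}:H^{n-p}\big(X,\Omega_X^{n-q}(\log D)\otimes L(-D)\big)\to H^q\big(X,\Omega_X^p(\log D)\otimes L(-D)\big)$$
is surjective whenever $p+q\geq n$. In particular,
$\omega^q:H^0(X,\Omega_X^{n-q}\otimes L)\to H^q(X,K_X\otimes L)$ is surjective.
\end{cor}

For semipositive $L$ the last map is surjective by Enoki \cite{En} and Mourougane \cite{Mou}. Takegoshi \cite{Tak} and Demailly-Peternell-Schneider \cite{DPS} treated singular metrics by inserting the multiplier ideal, which cannot be omitted for a general nef line bundle \cite[\S2.5]{DPS}. By Corollary \ref{cor_log} it can be omitted for a nef line bundle that is $\bQ$-linearly equivalent to a simple normal crossing divisor with coefficients in $(0,1]$.

\subsection{Watanabe's problem}
Let $D=\sum D_i$ be a simple normal crossing divisor on $X$. Let $(L,h)$ be a pseudo-effective line bundle with multiplier ideal $\sI(h)$. Watanabe \cite[Theorems 1.2 and 1.3]{Wat} shows that
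\begin{align}\label{align_Phi}
\omega^q:H^0\big(X,\Omega_X^{n-q}(\log D)\otimes L\otimes\sI(h)\big)\to H^q\big(X,\Omega_X^n(\log D)\otimes L\otimes\sI(h)\big)
\end{align}
is surjective if every $\sO_X(D_i)$ is semipositive, or if $T_X$ is Griffiths semipositive on $D$. The map is written there with a Poincar\'e type metric; see Remark \ref{rmk_Poincare}. Both hypotheses are stronger than nefness, and the following question is left open.

\begin{prob}[{\cite[Problem 1.4]{Wat}}]\label{prob_W}
Is (\ref{align_Phi}) surjective if $D$ is only assumed to be nef?
\end{prob}

\begin{thm}[=Theorem \ref{thm_example}]
The answer to Problem \ref{prob_W} is negative. There are a smooth projective threefold $X$, a smooth irreducible nef divisor $D$ and a pseudo-effective line bundle $(L,h)$ with $\sI(h)=\sO_X$ such that, for $q=1$, the map (\ref{align_Phi}) is zero and its target is not.
\end{thm}

In this example $\sI(h|_D)$ is strictly smaller than $\sI(h)\cdot\sO_D$. For a smooth divisor, surjectivity can fail only when the multiplier ideal behaves badly under restriction.

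\begin{thm}[=Theorem \ref{thm_psef}]\label{thm_intro_psef}
Let $D$ be a smooth nef divisor on a compact K\"ahler manifold $(X,\omega)$ and $(L,h)$ a pseudo-effective line bundle. Assume that restriction to $D$ gives an exact sequence
\begin{align}\label{align_restriction}
0\to\sI(h)\otimes\sO_X(-D)\to\sI(h)\to\sI(h|_D)\to0.
\end{align}
Then (\ref{align_Phi}) is surjective for every $q$.
\end{thm}

No regularity of $h$ is required. The hypothesis holds if $\sI(h|_D)=\sO_D$, since then $\sI(h)=\sO_X$ near $D$ by the Ohsawa-Takegoshi theorem \cite{OT}. In particular it holds for every semipositive line bundle.

\begin{rmk}
We do not prove an analogue of Theorem \ref{thm_intro_psef} for a singular normal crossing divisor and an arbitrary metric $h$. For such divisors our positive result is Corollary \ref{cor_log}.
\end{rmk}

The proof of Theorem \ref{thm_intro_main} is a Bochner type argument on the first page of the weight spectral sequence of $U$, where the class of $\Delta$ appears as a curvature term. This term need not have a sign. We cancel it against a second complex supplied by the descent lemma, and conclude by induction (\S\ref{section_main}). The corollaries are proved in \S\ref{section_app}. Problem \ref{prob_W} is treated in \S\ref{section_psef}, which is independent of the other sections.

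\medskip
{\bf Conventions and Notations:}
\begin{itemize}
\item Singular cohomology has complex coefficients. A K\"ahler form and its class are denoted by the same letter.
\item A real $(1,1)$-class is nef if it lies in the closure of the K\"ahler cone. A vector bundle $E$ is nef if $\sO(1)$ is nef on the bundle $\bP(E)$ of one-dimensional quotients.
\item A pseudo-effective line bundle $(L,h)$ is a line bundle with a metric whose local weights $\varphi=-\log h$ are plurisubharmonic (psh). For any metric with quasi-psh weights, $\sI(h)=\sI(\varphi)$ consists of the holomorphic germs $f$ with $|f|^2e^{-\varphi}$ integrable.
\item For functions or metrics, $\alpha\sim\beta$ means $C^{-1}\beta\leq\alpha\leq C\beta$ for a constant $C>0$.
\end{itemize}

\section{Preliminaries on polarized Lefschetz modules}
\subsection{Polarized modules and descent}
\begin{defn}
A \emph{polarized module of weight $m\in\bZ$} consists of a finite-dimensional graded complex vector space $M=\bigoplus_{r\equiv m\ (2)}M_r$, a hermitian form $Q$ with $Q(M_r,M_s)=0$ for $r+s\neq0$, and two commuting $Q$-self-adjoint operators $\ell,N$ of degree $2$. For all $t\geq0$ and $r\geq0$, the operator $\ell_t=\ell+tN$ is required to satisfy:
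\begin{enumerate}
\item $\ell_t^r:M_{-r}\to M_r$ is bijective;
\item $(-1)^{(m-r)/2}Q(\ell_t^rx,x)>0$ for every nonzero $x\in M_{-r}$ with $\ell_t^{r+1}x=0$.
\end{enumerate}
An element $x\in M_{-r}$ with $\ell^{r+1}x=0$ is called \emph{primitive}.
\end{defn}

\begin{exmp}\label{exmp_cohomology}
Let $Y$ be a compact K\"ahler manifold of pure dimension. Let $\ell$ and $N$ be the cup products with a K\"ahler class and a nef class. Fix $w\in\bZ$ and put
$$M(Y)=\bigoplus_{p-q=w}H^{p,q}(Y),\qquad Q_Y(x,y)=(\sqrt{-1})^{w^2}\int_Yx\wedge\bar y,$$
where $H^{p,q}(Y)$ has degree $p+q-\dim Y$. The constant in the Hodge-Riemann relations is
$$(\sqrt{-1})^{p-q}(-1)^{(p+q)(p+q-1)/2}=(-1)^q(\sqrt{-1})^{w^2}.$$
Hence $M(Y)$ is a polarized module of weight $\dim Y-w$.
\end{exmp}

\begin{thm}[Descent lemma]\label{thm_descent}
Let $M$ be a polarized module of weight $m$. Let $\overline M=M/{\rm Ker}N$, with projection $\pi:M\to\overline M$, and put
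$$\overline M_r=\pi(M_{r-1}),\qquad\overline Q(\pi x,\pi y)=Q(Nx,y).$$
Then $\overline M$, with the operators induced by $\ell$ and $N$, is a polarized module of weight $m-1$.
\end{thm}

This is \cite[Lemma 1.16]{CKS} and \cite[Theorem 2.1.5]{KK}; see also \cite{AHL}. To obtain our formulation, regard $M$ as a real Hodge-Lefschetz module of Hodge-Tate type, polarized by $\pm{\rm Re}\,Q$ with signs alternating along the grading. Then apply \cite[Theorem 3.2]{Cat} with $T=N$ and $N_0=\ell_t$ for each $t\geq0$.

\subsection{The K\"ahler identity}
Let $M$ be a polarized module of weight $m$. The grading and $\ell$ extend to a representation of $\mathfrak{sl}_2$; let $\lambda$ be its lowering operator. Define an involution $\ast$ of $M$ by
$$\ast\frac{\ell^jx}{j!}=(-1)^{(m-r)/2}\frac{\ell^{r-j}x}{(r-j)!},\qquad x\in M_{-r}\textrm{ primitive},\quad0\leq j\leq r.$$
Then $\langle x,y\rangle=Q(x,\ast y)$ is a positive definite inner product. For primitive $x\in M_{-r}$ one has $\|\ell^{j+1}x\|^2=(j+1)(r-j)\|\ell^jx\|^2$, so $\lambda$ is the adjoint of $\ell$. For a linear map $f$ between polarized modules, $f^\ast$ denotes the adjoint for these inner products and $f^\dagger$ the adjoint for the forms $Q$.

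The following lemma is the usual $\mathfrak{sl}_2$ form of the K\"ahler identities. We include the proof because the sign matters.

\begin{lem}\label{lem_Kahler}
Let $M,M'$ be polarized modules of weights $m$ and $m+\sigma$, where $\sigma=\pm1$. Let $f:M\to M'$ have degree $1$ and commute with $\ell$. Then $[f^\ast,\ell]=\sigma f^\dagger$.
\end{lem}
\begin{proof}
The Weyl element $W=e^{\ell}e^{-\lambda}e^{\ell}$ sends $\ell^jx/j!$ to $(-1)^j\ell^{r-j}x/(r-j)!$ for primitive $x\in M_{-r}$. Since $\ast^2=1$, on $M_s$ we have
$$\ast=(-1)^{(m+s)/2}W=(-1)^{(m-s)/2}W^{-1}.$$
In the representation ${\rm Hom}(M,M')$ the vector $f$ has weight $1$ and is killed by $\ell$. It therefore lies in a two-dimensional irreducible representation (or is zero), and $WfW^{-1}=-[\lambda,f]$. On $M_s$ we obtain
$$(f^\dagger)^\ast=\ast f\ast=(-1)^{(m+\sigma-s+1)/2}(-1)^{(m-s)/2}WfW^{-1}=\sigma[\lambda,f].$$
Taking adjoints proves the lemma.
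\end{proof}

\section{The Lefschetz theorem for the complement}\label{section_main}
\subsection{Complexes with nef curvature}
\begin{defn}
A \emph{nef complex} is a finite direct sum $V=\bigoplus_kV^k$ of polarized modules, where $V^k$ has weight $m+k$ for a fixed $m$, together with maps $d:V^k_r\to V^{k+1}_{r+1}$ which commute with $\ell$ and $N$ and satisfy
\begin{align}\label{align_curvature}
d^2=0,\qquad dd^\dagger+d^\dagger d=N.
\end{align}
We write $H(V)={\rm Ker}\,d/{\rm Im}\,d=\bigoplus_rH(V)_r$, graded by the lower index.
\end{defn}

When $N=0$, the next proposition is a version of the lemma of Deligne and Saito on differential Hodge-Lefschetz modules (\cite[\S4.2]{Sai}, \cite[\S4]{GN}). Step 2 of the proof uses the same Laplacian argument as \cite{GN}.

\begin{prop}\label{prop_key}
Let $V$ be a nef complex. Then $\ell^r:H(V)_{-r}\to H(V)_r$ is surjective for every $r\geq0$.
\end{prop}
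\begin{proof}
We use induction on $\dim V$ and assume $V\neq0$. Write $e=d^\dagger$. It commutes with $\ell$ and $N$, because these operators are self-adjoint.

{\bf Step 1: descent.} Let $\overline V=V/{\rm Ker}N$. By Theorem \ref{thm_descent}, $\overline V{}^k$ is a polarized module of weight $m+k-1$. The operators $d,e$ descend to $\overline V$, are adjoint for $\overline Q$, and still satisfy (\ref{align_curvature}). So $\overline V$ is a nef complex. As $N$ is nilpotent, $\dim\overline V<\dim V$, and the proposition holds for $\overline V$.

The projection $\pi:V\to\overline V$ has degree $1$. Its adjoint $\iota=\pi^\dagger$ is given by $\iota(\pi x)=Nx$. Both $\pi$ and $\iota$ commute with $d$, $e$ and $\ell$, and
$$\iota\pi=N\textrm{ on }V,\qquad\pi\iota=N\textrm{ on }\overline V.$$
Since $d$ raises the weight and $\pi$ lowers it, Lemma \ref{lem_Kahler} gives
\begin{align}\label{align_two_signs}
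[d^\ast,\ell]=e\quad\textrm{on $V$ and on $\overline V$},\qquad[\pi^\ast,\ell]=-\iota.
\end{align}

{\bf Step 2: the cone of $\pi$.} Let $C=V\oplus\overline V$, with $C_r=V_r\oplus\overline V_r$ and the direct sum inner product. The operator
$$\delta(x,y)=(dx,\pi x-dy)$$
has degree $1$, commutes with $\ell$ and satisfies $\delta^2=0$. Its adjoint is $\delta^\ast(x,y)=(d^\ast x+\pi^\ast y,-d^\ast y)$. By (\ref{align_two_signs}), $\delta':=[\delta^\ast,\ell]$ is given by $\delta'(x,y)=(ex-\iota y,-ey)$. Thus
\begin{align*}
\delta\delta'(x,y)&=(dex-d\iota y,\ \pi ex-\pi\iota y+dey),\\
\delta'\delta(x,y)&=(edx-\iota\pi x+\iota dy,\ -e\pi x+edy).
\end{align*}
The sum is $(Nx-\iota\pi x,Ny-\pi\iota y)=0$. Hence $\square=\delta\delta^\ast+\delta^\ast\delta$ satisfies
$$[\square,\ell]=\delta\delta'+\delta'\delta=0.$$
Being self-adjoint, $\square$ commutes with $\lambda=\ell^\ast$ as well. So ${\rm Ker}\,\square\simeq H(C)$ is an $\mathfrak{sl}_2$-subrepresentation of $C$, and
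\begin{align}\label{align_HL_cone}
\ell^r:H(C)_{-r}\to H(C)_r\quad\textrm{is bijective for all }r\geq0.
\end{align}

{\bf Step 3: conclusion.} The cone gives a long exact sequence, compatible with $\ell$,
$$\cdots\to H(C)_r\to H(V)_r\stackrel{\pi}{\to}H(\overline V)_{r+1}\stackrel{\kappa}{\to}H(C)_{r+1}\to\cdots.$$
Let $x\in H(V)_r$ with $r\geq0$. By Step 1, $\pi x=\ell^{r+1}y$ for some $y\in H(\overline V)_{-r-1}$. Then $\ell^{r+1}\kappa y=\kappa\pi x=0$, so $\kappa y=0$ by (\ref{align_HL_cone}). Write $y=\pi z$ with $z\in H(V)_{-r-2}$. The class $x-\ell^{r+1}z$ is killed by $\pi$, so it comes from $H(C)_r=\ell^rH(C)_{-r}$. Therefore $x\in\ell^rH(V)_{-r}$.
\end{proof}

\subsection{The Gysin complex}\label{section_Gysin}
Let $D=\sum_{i=1}^bD_i$ be a simple normal crossing divisor on a compact K\"ahler manifold $(X,\omega)$ of dimension $n$. Assume that $\Delta=\sum a_iD_i$ is nef, with all $a_i>0$. For $I\subset\{1,\dots,b\}$ put
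$$D_I=\bigcap_{i\in I}D_i,\qquad a_I=\prod_{i\in I}a_i,\qquad\varepsilon(i,I)=(-1)^{\#\{j\in I\,|\,j<i\}},$$
with $D_\emptyset=X$. Let $g_i:H^\ast(D_I)\to H^{\ast+2}(D_{I\backslash\{i\}})$ be the Gysin map for $i\in I$. Let $\rho_i:H^\ast(D_I)\to H^\ast(D_{I\cup\{i\}})$ be the restriction for $i\notin I$.

Fix $w\in\bZ$ and apply Example \ref{exmp_cohomology} to each $D_I$, with the restrictions of $\omega$ and $[\Delta]$. Define
$$V^{-k}=\bigoplus_{|I|=k}M(D_I),\qquad Q=\bigoplus_Ia_I^{-1}Q_{D_I},\qquad d|_{M(D_I)}=\sum_{i\in I}\varepsilon(i,I)g_i.$$

\begin{lem}\label{lem_Gysin}
$V$ is a nef complex.
\end{lem}
\begin{proof}
The module $V^{-k}$ has weight $n-w-k$. The map $d$ has degree $1$, squares to zero, and commutes with $\ell$ and $N$ by the projection formula. The same formula shows that $g_i$ and $\rho_i$ are adjoint for the forms $Q_{D_I}$. Taking the factors $a_I^{-1}$ into account,
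$$d^\dagger|_{M(D_I)}=\sum_{j\notin I}a_j\varepsilon(j,I)\rho_j.$$
For $i\in I$ and $j\notin I$, transversality gives $g_i\rho_j=\rho_jg_i$ on $M(D_I)$. These two terms occur in $dd^\dagger+d^\dagger d$ with opposite signs. What remains is
$$\sum_{j\notin I}a_jg_j\rho_j+\sum_{i\in I}a_i\rho_ig_i.$$
Here $g_j\rho_j$ is the cup product with $[D_j]|_{D_I}$. By the self-intersection formula, $\rho_ig_i$ is the cup product with $[D_i]|_{D_I}$. The sum is therefore $N$.
\end{proof}

\begin{thm}\label{thm_main}
Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$, let $\Delta$ be an effective nef $\bR$-divisor and let $U=X\backslash{\rm Supp}\,\Delta$. Then $\omega^r:H^{n-r}(U)\to H^{n+r}(U)$ is surjective for every $r\geq0$.
\end{thm}
\begin{proof}
Let $\mu:X'\to X$ be a log resolution of $\Delta$, obtained by blowing up smooth centers over ${\rm Supp}\,\Delta$. The divisor $\mu^\ast\Delta$ is effective and nef, and its support is $X'\backslash U$. For a suitable exceptional $\bR$-divisor $F$ the class $\mu^\ast\omega-[F]$ is K\"ahler, and it restricts to $\omega$ on $U$. So we may assume that we are in the situation of \S\ref{section_Gysin}.

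The weight spectral sequence
$$E_1^{-k,l+k}=\bigoplus_{|I|=k}H^{l-k}(D_I)\Longrightarrow H^l(U)$$
degenerates at $E_2$, and its first differential is, up to sign, the alternating sum of the Gysin maps (\cite[\S3.2]{Del}; see \cite[Chapter 4]{PS} for the K\"ahler setting). The cup product with $\omega$ acts on this spectral sequence and induces $\ell$ on $E_1$.

The summand $H^{l-k}(D_I)$ has degree $(l-k)-(n-k)=l-n$ in our grading. Hence ${\rm Gr}^WH^{n+r}(U)$ is the direct sum, over $w\in\bZ$, of the spaces $H(V)_r$. By Lemma \ref{lem_Gysin} and Proposition \ref{prop_key}, the map $\omega^r$ is surjective on the associated graded spaces. The filtrations are finite, so the map itself is surjective.
\end{proof}

\section{Applications}\label{section_app}
\begin{proof}[Proof of Corollary \ref{cor_smooth}]
Fix $w$. Since $D$ is smooth, $V$ is the two-term complex $i_\ast:M(D)\to M(X)$. Its kernel $K$ is a direct summand of the $\bC[\ell]$-module $H(V)$. Thus $\ell^r:K_{-r}\to K_r$ is surjective for all $r\geq0$.

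Let $x\in K_{-r}$. Then $\ell^{r+1}x=\ell^{r+2}y$ for some $y\in K_{-r-2}$, and $x-\ell y\in K$ is primitive. It follows that $K$ is generated over $\bC[\ell]$ by its primitive elements. Hence $K$ is stable under $\ast$, and $Q_D$ is nondegenerate on $K$. Since $K^\perp=i^\ast M(X)$, we get the asserted decomposition after summing over $w$. If $x\cup[D]=i_\ast i^\ast x$ vanishes, then $i^\ast x$ belongs to both summands and is zero. The converse is clear.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_bundle}]
Let $E$ be the bundle and $f:\bP(E)\to X$ the projection. The section defines a nef divisor $\Delta\in|\sO(1)|$. Its complement is a bundle of affine spaces over $X\backslash Z$, so it has the same cohomology as $X\backslash Z$. For small $\epsilon>0$ the class $f^\ast\omega+\epsilon[\Delta]$ is K\"ahler, and it restricts to $f^\ast\omega$ on the complement. Now apply Theorem \ref{thm_main} to $\bP(E)$, which has dimension $n+c-1$.
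\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_log}]
Let $U=X\backslash D$ and $r=p+q-n$. Suppose first that $L=\sO_X(D)$. One has ${\rm Gr}_F^pH^{p+q}(U)=H^q(X,\Omega^p_X(\log D))$ \cite[\S3.2]{Del}. The map in Theorem \ref{thm_main} is a surjective morphism of real mixed Hodge structures of type $(r,r)$. By strictness it is surjective on ${\rm Gr}_F$, which is the claim.

In general, let $B=\sum b_iD_i$ and choose $m\geq2$ with $mB$ integral and $L^{\otimes m}\simeq\sO_X(mB)$. Take the normalized cyclic cover defined by these data. Let $\tau:Y\to X$ be a log resolution of it which is \'etale over $U$, and put $G=(\tau^{-1}D)_{\rm red}$. By \cite[Corollary 3.11 and Lemma 3.22]{EV},
$$R\tau_\ast\Omega_Y^p(\log G)\simeq\bigoplus_{j=0}^{m-1}\Omega_X^p(\log D)\otimes L^{-j}(\lfloor jB\rfloor),$$
compatibly with the wedge product by forms on $X$. The divisor $G$ is the support of the nef divisor $\tau^\ast\sum a_iD_i$. Moreover $Y$ has a K\"ahler class which agrees with $\tau^\ast\omega$ on $Y\backslash G$. The first case, applied to $(Y,G)$, gives surjectivity on every summand. For $j=m-1$ the twisting line bundle is $L(-\lceil B\rceil)=L(-D)$.

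The last assertion is the case $p=n$, because $\Omega_X^{n-q}(\log D)(-D)\subset\Omega_X^{n-q}$.
\end{proof}

\section{Coefficients in a pseudo-effective line bundle}\label{section_psef}
In \S\ref{section_growth}--\S\ref{section_proof}, $D$ is a smooth divisor on a compact K\"ahler manifold $(X,\omega)$ and $U=X\backslash D$. We fix a pseudo-effective line bundle $(L,h)$ for which (\ref{align_restriction}) is exact. Let $s$ be the canonical section of $\sO_X(D)$. Choose a smooth metric on $\sO_X(D)$ with $|s|<1$, and let $\theta$ be its curvature form, so that $\theta=-\ddbar\log|s|^2$ on $U$.

We follow the harmonic method of \cite[\S2]{DPS}, with the extra weight $|s|^{2/k}$. This weight makes the squared norm of a logarithmic form grow like $k$, while nefness allows the loss of positivity to be $o(1/k)$.

\subsection{Growth of the norms}\label{section_growth}
\begin{lem}\label{lem_growth}
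Let $x\in D$ and $f\in\sI(h)_x$, and let $\varphi$ be a local weight of $h$. There are a neighborhood $P'$ of $x$ and a constant $C$ such that
$$\int_{P'}|f|^2e^{-\varphi}|s|^{2/k-2}\,{\rm vol}_\omega\leq Ck\qquad\textrm{for all integers }k\geq1.$$
\end{lem}
\begin{proof}
Choose coordinates identifying a neighborhood of $x$ with the unit polydisc $P$, with $D=\{z_1=0\}$. We integrate with respect to Lebesgue measure. By (\ref{align_restriction}) we may assume that $|f|^2e^{-\varphi}$ is integrable both on $P$ and on $P\cap D$.

Substitute $z_1=\zeta^k$. The Ohsawa-Takegoshi theorem \cite{OT}, for the psh weight $\varphi(\zeta^k,z_2,\dots,z_n)$, extends $f|_D$ from $\{\zeta=0\}$ to the unit polydisc with a norm bounded independently of $k$. Averaging over the $k$-th roots of unity does not increase the norm, so we may take the extension to be a holomorphic function $F_k$ of $z$. Changing variables back gives
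\begin{align}\label{align_OT}
F_k|_D=f|_D,\qquad\frac1k\int_P|F_k|^2e^{-\varphi}|z_1|^{2/k-2}\leq C_1.
\end{align}

Let $P'\Subset P$ be a smaller polydisc around $x$. By (\ref{align_restriction}), a local section of $\sI(h)$ that vanishes on $D$ lies in $z_1\sI(h)$. So division by $z_1$ maps the Hilbert space of holomorphic functions in $L^2(P,e^{-\varphi})$ vanishing on $D$ into $L^2(P',e^{-\varphi})$. It is bounded by the closed graph theorem. Hence
$$\int_{P'}|f-F_k|^2e^{-\varphi}|z_1|^{-2}\leq C_2\int_P|f-F_k|^2e^{-\varphi}\leq C_3k.$$
Together with (\ref{align_OT}), this proves the lemma.
\end{proof}

\subsection{An $L^2$-Dolbeault resolution}
By \cite[Theorem 2.2.1]{DPS} there are metrics $h_1\leq h_2\leq\cdots\leq h$ on $L$ with quasi-psh weights, such that $h_\nu$ is smooth outside a proper analytic subset $Z_\nu$ and
$$\sI(h_\nu)=\sI(h),\qquad\sqrt{-1}\Theta_{h_\nu}(L)\geq-\epsilon_\nu\omega,\qquad\epsilon_\nu\to0.$$
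Let $\varphi_1$ be a local weight of $h_1$. Lemma \ref{lem_growth} with $k=2$ gives the first inclusion in
\begin{align}\label{align_ideals}
\sI(h)\subset\sI(\varphi_1+\log|s|)\subset\sI(\varphi_1)=\sI(h).
\end{align}

On $U$ one has
$$\ddbar|s|=\frac{|s|}4\sqrt{-1}\,\partial\log|s|^2\wedge\dbar\log|s|^2-\frac{|s|}2\theta.$$
For a small $c>0$, the form $\omega_c=\omega+c\ddbar|s|$ is therefore a K\"ahler metric on $U$ with $\omega_c\geq\omega/2$. It has bounded local potentials on $X$. Near a point where $D=\{z_1=0\}$,
\begin{align}\label{align_conic}
\omega_c\sim\sqrt{-1}\Big(|z_1|^{-1}dz_1\wedge d\bar z_1+\sum_{j\geq2}dz_j\wedge d\bar z_j\Big).
\end{align}
Let $\|\cdot\|_0$ be the $L^2$ norm on $U$ defined by $\omega_c$ and the metric $|s|h_1$. Let $A^{p,q}$ be the space of measurable $L$-valued $(p,q)$-forms $u$ on $U$ with $\|u\|_0+\|\dbar u\|_0<\infty$.

\begin{lem}\label{lem_resolution}
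$H^q(A^{p,\bullet})\simeq H^q\big(X,\Omega_X^p(\log D)\otimes L\otimes\sI(h)\big)$ for all $p,q$. Under these isomorphisms, (\ref{align_Phi}) is given by $v\mapsto[\omega_c^q\wedge v]$.
\end{lem}
\begin{proof}
We use the following consequence of Demailly's $L^2$ estimate \cite{Dem}, which is the case of constant coefficients in \cite[Theorem 1.1]{SZ}. Suppose a K\"ahler metric on $U$ dominates a positive multiple of $\omega$ and has bounded local potentials on $X$. Then, for a quasi-psh weight $\psi$, the sheaves on $X$ of $(n,\bullet)$-forms that are locally square integrable together with their $\dbar$ form a fine resolution of $K_X\otimes\sI(\psi)$.

Near a point of $D$, let $e_1=dz_1/z_1$ and $e_j=dz_j$ for $j\geq2$. Write a $(p,q)$-form as $u=\sum_{|J|=p}e_J\wedge u_J$, with $u_J$ of type $(0,q)$. Put $dz=dz_1\wedge\cdots\wedge dz_n$. By (\ref{align_conic}),
$$|s|\,|u|^2_{\omega_c}\sim\sum_{1\in J}|z_1|^{-1}|dz\wedge u_J|^2_{\omega_c}+\sum_{1\notin J}|dz\wedge u_J|^2_{\omega_c}.$$
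So the sheaf version of $A^{p,\bullet}$ is locally a direct sum of complexes of $(n,\bullet)$-forms, with weights $\varphi_1+\log|z_1|$ and $\varphi_1$. Away from $D$ the same holds with the weight $\varphi_1$. By (\ref{align_ideals}) it is a fine resolution of $\Omega^p_X(\log D)\otimes L\otimes\sI(h)$. This proves the first assertion.

The map (\ref{align_Phi}) is $v\mapsto[\omega^q\wedge v]$. We have $\omega_c^q-\omega^q=\dbar\gamma$, where
$$\gamma=-c\sqrt{-1}\,\partial|s|\wedge\sum_{j=0}^{q-1}\omega_c^j\wedge\omega^{q-1-j}$$
is bounded with respect to $\omega_c$. For holomorphic $v\in A^{n-q,0}$, the form $(\omega_c^q-\omega^q)\wedge v=\dbar(\gamma\wedge v)$ is thus exact in $A^{n,\bullet}$.
\end{proof}

Since these cohomology groups are finite-dimensional, $\dbar$ has closed range for $\|\cdot\|_0$ in every bidegree.

\subsection{The positive result}\label{section_proof}
\begin{thm}\label{thm_psef}
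Assume that $D$ is smooth and nef and that (\ref{align_restriction}) is exact. Then (\ref{align_Phi}) is surjective for every $q$.
\end{thm}
\begin{proof}
We may assume $1\leq q\leq n$. Represent a class in the target by a \v Cech cocycle. A partition of unity turns it into a $\dbar$-closed form $\beta\in A^{n,q}$. This form is a finite sum of local sections of $\Omega_X^n(\log D)\otimes L\otimes\sI(h)$, multiplied by smooth $(0,q)$-forms with compact support. The $L^2$ norm of an $(n,q)$-form decreases when the K\"ahler metric increases. Hence Lemma \ref{lem_growth} gives
\begin{align}\label{align_beta}
\int_U|\beta|^2_{\omega_c,h}|s|^{2/k}\,{\rm vol}_{\omega_c}\leq Ck,\qquad k\geq1.
\end{align}
Here and below, $C$ denotes constants independent of the parameters $\epsilon,k,\nu,\tau$.

{\bf Step 1: the metric on $L$.} Let $\epsilon>0$. Since $D$ is nef, there is $\psi\in C^\infty(X)$ with $\theta+\ddbar\psi\geq-\epsilon\omega_c$ on $U$. Choose an integer $k\geq\max(2,\sup|\psi|)$ and put $\eta=\epsilon/k$. Then choose $\nu$ with $\sqrt{-1}\Theta_{h_\nu}(L)\geq-\eta\omega_c$. On $Y=U\backslash Z_\nu$ consider the smooth metric
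$$H=h_\nu\cdot\big(|s|^2e^{-\psi}\big)^{1/k}.$$
It satisfies
\begin{align}\label{align_H}
\sqrt{-1}\Theta_H(L)\geq-2\eta\,\omega_c,\qquad\tfrac13|s|h_1\leq H\leq3|s|^{2/k}h.
\end{align}

{\bf Step 2: an almost holomorphic preimage.} The manifold $Y$ carries a complete K\"ahler metric $\omega'$ \cite[\S1]{Dem}. For $\tau>0$ let $\widehat\omega_\tau=\omega_c+\tau\omega'$, and let $\|\cdot\|_\tau$ be the $L^2$ norm for $\widehat\omega_\tau$ and $H$. By (\ref{align_beta}) and (\ref{align_H}), $\|\beta\|_\tau^2\leq Ck$.

Since $\dbar$ is a closed operator, the functional $\|\beta-\dbar\alpha\|^2_\tau+\eta\|\alpha\|^2_\tau$ has a minimizer $\alpha_\tau$ among the $(n,q-1)$-forms in the domain of $\dbar$. The form $u_\tau=\beta-\dbar\alpha_\tau$ satisfies
\begin{align}\label{align_minimizer}
\dbar u_\tau=0,\qquad\dbar^\ast u_\tau=\eta\alpha_\tau,\qquad\|u_\tau\|_\tau^2+\eta\|\alpha_\tau\|_\tau^2\leq\|\beta\|_\tau^2.
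\end{align}
Write $u_\tau=\widehat\omega_\tau^q\wedge v_\tau$ with $v_\tau$ of type $(n-q,0)$, so that $\|u_\tau\|_\tau=q!\|v_\tau\|_\tau$. The metric $\widehat\omega_\tau$ is complete, and the curvature of $H$ is at least $-2\eta\widehat\omega_\tau$. The Bochner formula \cite[Proposition 2.3.3]{DPS} and (\ref{align_minimizer}) yield
\begin{align}\label{align_Bochner}
\|\dbar v_\tau\|^2_\tau\leq\|\dbar^\ast u_\tau\|_\tau^2+2q\eta\|u_\tau\|^2_\tau\leq(1+2q)\eta\|\beta\|_\tau^2\leq C\epsilon.
\end{align}

Now let $\tau\to0$, keeping $\epsilon,k,\nu$ fixed. The metrics $\widehat\omega_\tau$ converge to $\omega_c$ locally uniformly on $Y$. By (\ref{align_minimizer}) and (\ref{align_Bochner}), along a subsequence $v_\tau$, $\dbar v_\tau$ and $\alpha_\tau$ converge weakly in $L^2_{\rm loc}(Y)$ to forms $v$, $\dbar v$ and $\alpha$. By lower semicontinuity the limits satisfy the same bounds with respect to $\omega_c$ and $H$. By (\ref{align_H}) they have finite norm $\|\cdot\|_0$, and
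\begin{align}\label{align_limit}
\beta=\omega_c^q\wedge v+\dbar\alpha,\qquad\|\dbar v\|_0^2\leq C\epsilon.
\end{align}
All these forms are locally square integrable on $U$. A $\dbar$-equation between such forms extends across the analytic set $Z_\nu\cap U$ \cite[Lemme 6.9]{Dem}. Thus $v\in A^{n-q,0}$, $\alpha\in A^{n,q-1}$, and (\ref{align_limit}) holds on $U$.

{\bf Step 3: conclusion.} The norm $\|\cdot\|_0$ does not depend on $\epsilon$, and $\dbar$ has closed range on $A^{n-q,0}$. So there is a holomorphic $v'\in A^{n-q,0}$ with
$$\|v-v'\|_0\leq C\|\dbar v\|_0\leq C\sqrt\epsilon.$$
By (\ref{align_limit}), the class $[\beta]-[\omega_c^q\wedge v']$ is represented by $\omega_c^q\wedge(v-v')$, whose norm is at most $C\sqrt\epsilon$. The exact forms are a closed subspace, so $\|\cdot\|_0$ induces a norm on the finite-dimensional space $H^q(A^{n,\bullet})$. As $\epsilon$ is arbitrary, Lemma \ref{lem_resolution} shows that $[\beta]$ lies in the closure of the image of (\ref{align_Phi}). This image is a linear subspace, hence closed.
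\end{proof}

\subsection{The counterexample}
The construction is the symmetric square of the nonsplit extension of $\sO$ by $\sO$ on an elliptic curve, which underlies the example in \cite[\S2.5]{DPS}. Let $\Gamma\subset\bC$ be a lattice and $B=\bC/\Gamma$. Let $\gamma\in\Gamma$ act on $\bC\times\bC^3$ by
$$(z,x_0,x_1,x_2)\mapsto(z+\gamma,\ x_0,\ x_1+\bar\gamma x_0,\ x_2+2\bar\gamma x_1+\bar\gamma^2x_0).$$
The quotient $X=(\bC\times\bP^2)/\Gamma$ is a $\bP^2$-bundle $f:X\to B$, and $\sO_{\bP^2}(1)$ descends to a line bundle $\sO_X(1)$. The polynomials $x_0$ and $P=x_0x_2-x_1^2$ are invariant, so they are sections of $\sO_X(1)$ and $\sO_X(2)$. Put
$$D=\{P=0\},\qquad L=\sO_X(2),\qquad h=\frac1{|x_0^2|^2+|P|^2}.$$

\begin{thm}\label{thm_example}
The divisor $D$ is smooth, irreducible and nef, $(L,h)$ is pseudo-effective, and $\sI(h)=\sO_X$. The space $H^1(X,\Omega_X^3(\log D)\otimes L)$ has dimension one. For every $\xi\in H^{1,1}(X)$ the cup product
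$$\xi:H^0(X,\Omega_X^2(\log D)\otimes L)\to H^1(X,\Omega_X^3(\log D)\otimes L)$$
is zero.
\end{thm}
\begin{proof}
The bundle $E=f_\ast\sO_X(1)$ is an iterated extension of three copies of $\sO_B$. So $E$ is nef, and hence so are $\sO_X(1)$ and $D$. The divisor $D$ is a bundle of smooth conics over $B$.

The weights of $h$ are psh, and $h$ is singular only along $\{x_0=x_1=0\}$. In the chart $x_2=1$, the functions $x_1$ and $t=x_0-x_1^2$ are coordinates on the fiber, and $(x_0^2,P)=(x_1^4,t)$ as ideals. Thus $h\sim(|t|^2+|x_1|^8)^{-1}$. Its integral over $|t|<1$ grows only like $-\log|x_1|$. So $h$ is locally integrable and $\sI(h)=\sO_X$.

The action preserves $dz\wedge dx_0\wedge dx_1\wedge dx_2$. Therefore $K_X\simeq\sO_X(-3)$ and
$$\Omega^3_X(\log D)\otimes L\simeq\sO_X(1).$$
A section of $\sO_X(1)$ is an invariant expression $\sum c_j(z)x_j$ with entire coefficients. Invariance makes $c_2$ periodic, hence constant, and gives $c_1(z+\gamma)-c_1(z)=-2\bar\gamma c_2$. Then $c_1'$ is a constant with $c_1'\gamma=-2\bar\gamma c_2$ for all $\gamma\in\Gamma$. This forces $c_2=c_1'=0$. The same argument, applied to $c_0$ and $c_1$, gives $c_1=c_0'=0$. Thus
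\begin{align}\label{align_sections}
H^0(X,\sO_X(1))=\bC x_0.
\end{align}
Since $\deg E=0$, the space $H^1(X,\sO_X(1))=H^1(B,E)$ has dimension one by Riemann-Roch. The coefficient $c_2$ defines a surjection $E\to\sO_B$ which kills $x_0$. It induces a surjection $H^1(B,E)\to H^1(B,\sO_B)$, which must be an isomorphism. Consequently
\begin{align}\label{align_zero_class}
[x_0\,d\bar z]=0\quad\textrm{in }H^1(X,\sO_X(1)).
\end{align}

Let $v\in H^0(X,\Omega^2_X(\log D)\otimes L)$, regarded as a holomorphic $2$-form with values in $L(D)=\sO_X(4)$. The space $H^{1,1}(X)$ is spanned by $c_1(\sO_X(4))$ and $[dz\wedge d\bar z]$. Take any smooth metric on $\sO_X(4)$, with curvature $\Theta$ and Chern connection $\nabla'+\dbar$. Then $\Theta\wedge v=\dbar\nabla'v$, so the first class kills $v$. Next, $dz\wedge v$ is a section of $K_X\otimes\sO_X(4)\simeq\sO_X(1)$, hence a multiple of $x_0$ by (\ref{align_sections}). By (\ref{align_zero_class}) the second class kills $v$ as well.
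\end{proof}

Here $h|_D\sim|x_1|^{-8}$ near the singular set of $h$, so $\sI(h|_D)=(x_1^4)$ there, and (\ref{align_restriction}) fails.

\begin{rmk}\label{rmk_Poincare}
In \cite{Wat} the Lefschetz map is written as $v\mapsto[\omega_P^q\wedge v]$, where $\omega_P$ is a K\"ahler metric of Poincar\'e type on $U$. For the standard choice $\omega_P=\omega-c\ddbar\log(-\log|s|^2)$, the form $\partial\log(-\log|s|^2)$ is $\omega_P$-bounded. The argument of Lemma \ref{lem_resolution} then identifies this map with (\ref{align_Phi}).

Theorem \ref{thm_example} covers every choice of $\omega_P$. Indeed, $\omega_P$ has integrable coefficients on $X$, and by the Skoda-El Mir theorem it extends to a closed positive current. The current $\omega_P\wedge v$ represents the cup product of $v$ with the class of this extension, which is zero.
\end{rmk}

\end{document}
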